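# A one-cut proof that bounded-treewidth CNFs need large OBDDs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Razgon proved that CNFs with $n$ variables and primal treewidth $p$ can require OBDDs of size $\Omega(n^{p/4})$. We give a short proof from first principles of his main theorem, for the same formulas and with no loss in the bound. Earlier proofs find a good cut in the variable order by induction. We specify the cut in advance and reduce the problem to counting leaves in one binary tree. The same proof gives $\Omega(n^{p/2})$.

## 1. The theorem and its background

An *ordered binary decision diagram* (OBDD) is a directed acyclic graph with one source and with sinks labelled 0 or 1. Each non-sink node tests a variable and has one outgoing edge for each of its two values. Along every path, the tested variables strictly increase in one fixed linear order. An assignment is accepted if its path from the source ends at a 1-sink.

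The *treewidth* of a CNF is the treewidth of its primal graph, in which two variables are adjacent when they share a clause.

For a graph $G$, the formula $\mathrm{CNF}(G)$ has a variable for each vertex and for each edge:
$$\mathrm{CNF}(G)=\bigwedge_{e=uv\in E(G)}(x_u\vee x_e\vee x_v).$$

Let $T_r$ be the complete binary tree with $2^r$ leaves. To form the graph $CT_{r,k}$, replace each node $v$ of $T_r$ by a clique $Q_v=\{(v,1),\dots,(v,k)\}$, and join the cliques of adjacent nodes completely. Put $F_{r,k}=\mathrm{CNF}(CT_{r,k})$.

> **Theorem 1.** Every OBDD computing $F_{r,k}$ has at least $2^{k\lceil r/2\rceil}\ge 2^{rk/2}$ nodes.

This is the main theorem of Razgon [1, Theorem 1]. From it he derives the $\Omega(n^{p/4})$ bound and a separation of OBDDs from sentential decision diagrams (SDDs). Section 3 recovers both.

### Known proofs

The proof in [1] has three parts.

1. In a tree of cliques, every two-colouring with at least $k$ vertices of each colour has $k$ disjoint two-coloured edges. This is proved by induction on the tree, with a case analysis.
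2. Every vertex order of $CT_{r,k}$ has a cut crossed by $rk/2$ disjoint edges; that is, its *matching width* is at least $rk/2$. This is a second induction. It restricts the order to four subtrees, compares the four resulting cuts, selects a middle one, and enlarges its matching using part 1.
3. A cut crossed by $t$ disjoint edges forces $2^t$ OBDD nodes.

The follow-up [2] extends the result to stronger models. It proves part 3 by a fooling set and quotes part 2. The bounded-degree version [3] uses the same four-subtree induction, supported by two auxiliary lemmas.

One can also go through pathwidth, using its comparison with matching width [2] or the general bounds of Amarilli, Capelli, Monet and Senellart [4]. That route needs a separate pathwidth lower bound, such as [5, Theorem 5.1], and loses a constant factor in the exponent. Recent work [6] still uses the theorem in the form given in [1].

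### What is new

The proof below needs neither part 1 nor part 2. It rests on two observations.

* **One rule gives the cut for every order.** We stop when a prescribed number of leaf variables, about a third of them, have been read. No induced orders or competing cuts occur.
* **The general case reduces to $k=1$.** Dealing those leaf variables out like cards produces $k$ disjoint binary trees, all of which are hard at this same cut.

What remains is one lemma about an ordinary binary tree, involving neither orders nor cliques. The proof of Theorem 1 uses no width parameter and no outside result, not even König's or Menger's theorem.

**Credit.** The fooling set in the last step is Razgon's [2]. Colourings of $T_r$ with a prescribed number of leaves of one colour were studied by Montezuma [7] for a problem in geometry. He obtains $\lceil r/2\rceil$ two-coloured edges, and deduces that there are $\lceil r/2\rceil/5$ disjoint ones (Theorem 2.8 and Corollary 2.9). Our lemma gives $\lceil r/2\rceil$ disjoint edges directly, as the full bound requires. The link between tree boundaries and signed expansions of integers appears in [8]. It is classical that $\ldots0101_2$ is not a short signed sum of powers of two [9].

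## 2. The proof

The case $r=0$ is trivial, so let $r\ge1$. Let
$$N=1+4+16+\cdots$$
be the sum of the powers of 4 smaller than $2^r$. Then $N<2^r$, and $2N$, written with $r+1$ binary digits, is the alternating string $\ldots1010$.

In a graph with black and white vertices, call an edge *mixed* if its ends have different colours.

> **Lemma.** If the nodes of $T_r$ are coloured black and white with exactly $N$ white leaves, then there are at least $r/2$ pairwise disjoint mixed edges.

*Proof.* Repeat the following step while a mixed edge exists.

> Pick a deepest mixed edge, and let $v$ be its upper end. Repaint the whole subtree rooted at $v$ in the colour of the parent of $v$ (black if $v$ is the root).

After a step, no edge touching that subtree is mixed, and all other edges are unaffected. So the process ends, and the picked edges are pairwise disjoint and were all mixed at the start. It remains to show that there are at least $r/2$ steps.

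Let $w$ be the current number of white leaves. Since the picked edge is deepest, the subtree of each child of $v$ is monochromatic before the step. Hence the step changes the colour of none, half or all of the leaves below $v$, all in the same direction. So $w$ stays the same, or goes up or down by a power of two.

Watch the last $r+1$ binary digits of $2w$, and count the pairs of neighbouring digits that differ. Initially $w=N$, so the count is $r$. At the end the tree is monochromatic, so $w\in\{0,2^r\}$ and the count is $0$. Adding or subtracting a power of two flips one block of consecutive digits, which changes the count by at most two. So there are at least $r/2$ steps. ∎

**Proof of Theorem 1.** Fix an OBDD for $F_{r,k}$.

*Cut.* Call the $k2^r$ vertices in the cliques of the leaves of $T_r$ *leaf vertices*. Take an initial segment of the variable order that contains the variables of exactly $kN$ leaf vertices. Colour the variables in this segment white and all other variables black. Give each vertex the colour of its variable.

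*Deal.* List the white leaf vertices clique by clique, and label them cyclically
$$1,2,\dots,k,\ 1,2,\dots,k,\ \dots$$
Each label is used exactly $N$ times. No label repeats within a clique, since a clique has only $k$ vertices. In each leaf clique, give the unused labels to the black vertices, one each. In every other clique, give $(v,i)$ the label $i$.

The vertices labelled $i$, one from each clique, form a copy of $T_r$ with exactly $N$ white leaves. These $k$ copies are disjoint. Applying the lemma to each gives $t=k\lceil r/2\rceil$ pairwise disjoint edges $e_j=u_jv_j$, with $u_j$ white and $v_j$ black.

*Count.* For $a\in\{0,1\}^t$, let $\alpha_a$ be the assignment with
$$x_{u_j}=a_j,\qquad x_{v_j}=1-a_j,\qquad x_{e_j}=0\qquad(1\le j\le t),$$
and all other variables equal to 1. It satisfies the formula: the clause of $e_j$ is satisfied by $x_{u_j}$ or $x_{v_j}$, and every other clause by its edge variable.

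Let $q(a)$ be the first node on the path of $\alpha_a$ that does not test a white variable. The path tests only white variables before $q(a)$, and only black variables from $q(a)$ on.

Suppose $q(a)=q(b)$ with $a\ne b$, say $a_j=0$ and $b_j=1$. Then the OBDD accepts the assignment that agrees with $\alpha_a$ on white variables and with $\alpha_b$ on black variables. But this assignment has $x_{u_j}=x_{e_j}=x_{v_j}=0$, so it falsifies a clause. Hence the $2^t$ nodes $q(a)$ are distinct. ∎

## 3. Consequences

### Razgon's bound in terms of treewidth

Each of the fewer than $2^{r+1}$ nodes of $T_r$ accounts for at most $k+\binom k2+k^2\le2k^2$ variables. These belong to the vertices and edges of its clique, and to the edges joining that clique to the parent's clique. So $F_{r,k}$ has $n\le4k^22^r$ variables, and its OBDDs have size at least
$$2^{rk/2}\ \ge\ (2k)^{-k}\,n^{k/2}.\tag{1}$$

The bags $Q_v\cup Q_{\mathrm{parent}(v)}$, with just $Q_v$ at the root, form a tree decomposition of $CT_{r,k}$ of width at most $2k-1$.

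For any graph $G$, a tree decomposition of width at least 2 gives one of the same width for $\mathrm{CNF}(G)$. For each edge, attach a bag holding the three variables of its clause to a bag containing both its ends.

So for $p\ge3$ and $k=\lceil p/2\rceil$, the formulas $F_{r,k}$ have treewidth at most $p$ and need OBDDs of size $\Omega(n^{p/4})$. For $p\le2$, the formula $x_1\wedge\dots\wedge x_n$ suffices, since it has treewidth 0 and needs $n$ nodes. This proves [1, Corollary 2].

### Twice the exponent

The proof of Theorem 1 uses only some of the edges of $CT_{r,k}$. Deleting the others roughly halves the treewidth.

> **Theorem 2.** For every $p\ge1$ there are CNFs of treewidth at most $p$, with an arbitrarily large number $n$ of variables, whose OBDDs have at least $(2p)^{-p}\,n^{p/2}$ nodes.

*Proof.* For $p=1$, use $x_1\wedge\dots\wedge x_n$. Otherwise put $k=p$. For $r\ge1$, let $H_{r,k}$ be the spanning subgraph of $CT_{r,k}$ with the following edges:

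* $(u,i)(v,i)$, for adjacent non-leaf nodes $u,v$ and $1\le i\le k$;
* all edges between $Q_\ell$ and $Q_{\mathrm{parent}(\ell)}$, for each leaf $\ell$.

Whatever the variable order, the $k$ copies of $T_r$ produced by dealing lie in $H_{r,k}$. So the proof of Theorem 1 applies unchanged to $\mathrm{CNF}(H_{r,k})$. This formula has no more variables than $F_{r,k}$, so (1) holds for it too.

It remains to give a tree decomposition of $H_{r,k}$ of width $k$. Take a bag $Q_u$ for each non-leaf node $u$. For each non-leaf child $v$ of $u$, connect $Q_u$ to $Q_v$ through the path of bags
$$B_i=\{(v,1),\dots,(v,i)\}\cup\{(u,i),\dots,(u,k)\},\qquad i=1,\dots,k.$$
The bag $B_i$ covers the edge $(u,i)(v,i)$. Along this path, $(u,i)$ occupies an initial segment and $(v,i)$ a final segment. Finally, for each leaf child $\ell$ of $u$ and each $z\in Q_\ell$, attach the bag $Q_u\cup\{z\}$ to $Q_u$.

Every edge is covered, the bags containing any given vertex are connected, and each bag has at most $k+1$ vertices. ∎

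### Separation from SDDs

Darwiche [10] proved that a CNF with $n$ variables and treewidth $p$ has an SDD of size $O(2^pn)$. For $r\ge2$, the formula $\mathrm{CNF}(H_{r,r})$ has treewidth at most $r$, and $2^r\le n\le4r^22^r$. It therefore has an SDD of size $O(n^2)$, while its OBDDs have size at least $2^{r^2/2}=n^{\Omega(\log n)}$. This recovers [1, Corollary 3], with $O(n^2)$ in place of $O(n^3)$.
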